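# Diagonal actions and the structure of the equivariant Brauer group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Crocker–Kumjian–Raeburn–Williams structure theorem for the equivariant Brauer group. After an exterior equivalence, every action on a stable continuous-trace algebra differs from a fixed family of automorphisms only by multiplication operators. These commute, so the classification of actions becomes a problem about one abelian $G$-module. The structure theorem is then read off from a single long exact sequence.

## 1. Introduction

Let $(G,T)$ be a second countable locally compact transformation group. For functions on $T$ put $(\tau_sf)(x)=f(s^{-1}x)$. Write
$$Z=C(T,\mathbb T),\qquad P=H^2(T;\mathbb Z).$$
Cohomology of $T$ is sheaf cohomology, and cohomology of $G$ is Moore's Borel cohomology. The compact operators on a separable infinite-dimensional Hilbert space are denoted by $\mathcal K$.

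Let $A$ be a separable continuous-trace $C^*$-algebra with spectrum $T$. An automorphism $\varphi$ *covers* $s\in G$ if $\varphi(fa)=\tau_s(f)\varphi(a)$ for all $f\in C_0(T)$ and $a\in A$. Those covering the identity form the group $\operatorname{Aut}_TA$. By an *action* we mean a strongly continuous action $\alpha$ of $G$ such that each $\alpha_s$ covers $s$.

Two systems $(A,\alpha)$ and $(A',\alpha')$ are *equivalent* if there is an imprimitivity bimodule on which the two actions of $C_0(T)$ agree, together with a strongly continuous linear action of $G$ on it that makes both inner products equivariant. The set of classes is $\operatorname{Br}_G(T)$. The tensor product of two equivalences is an equivalence over $T\times T$, and can be restricted to the diagonal. So $\otimes_{C_0(T)}$ makes $\operatorname{Br}_G(T)$ a commutative monoid with unit $[C_0(T),\tau]$. Let $F[A,\alpha]=\delta(A)$ be the Dixmier–Douady class.

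**Theorem 1** ([CKRW, Theorems 3.6 and 5.1]). *$\operatorname{Br}_G(T)$ is a group. If $P$ is countable, there are homomorphisms*
$$\begin{aligned}
d_2&:H^3(T;\mathbb Z)^G\to H^2(G,P), & d_2'&:H^1(G,P)\to H^3(G,Z),\\
d_2''&:P^G\to H^2(G,Z), & d_3&:\ker d_2\to H^3(G,Z)/\operatorname{im}d_2'
\end{aligned}$$
*with the following properties.*

1. *The homomorphism $F:\operatorname{Br}_G(T)\to H^3(T;\mathbb Z)^G$ has range $\ker d_3$. Its kernel consists of the classes $[C_0(T,\mathcal K),\alpha]$.*
2. *Let $\zeta$ be the Phillips–Raeburn map, recalled in (S4) below. Then $\eta[C_0(T,\mathcal K),\alpha]=[s\mapsto\zeta(\alpha_s\tau_s^{-1})]$ defines a homomorphism $\eta:\ker F\to H^1(G,P)$ with range $\ker d_2'$.*
3. *For each Borel 2-cocycle $\omega$ with values in $Z$ there is a Borel map $u:G\to UM(C_0(T,\mathcal K))$ with $u_s\tau_s(u_t)=\omega(s,t)u_{st}$. The formula $\xi[\omega]=[C_0(T,\mathcal K),\operatorname{Ad}u\circ\tau]$ defines a homomorphism $\xi:H^2(G,Z)\to\operatorname{Br}_G(T)$ with range $\ker\eta$ and kernel $\operatorname{im}d_2''$.*

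### Previous work

The only complete proof I know for general $G$ is the original one. See also the account in [RW, Chapter 7]. For discrete $G$, a filtration of this kind follows from Kumjian's identification of $\operatorname{Br}_G(T)$ with an equivariant sheaf cohomology group [Ku].

Kumjian, Muhly, Renault and Williams [KMRW] extended the Brauer group to groupoids, but did not derive the filtration. Tu [Tu] identified their group with a simplicial sheaf cohomology group. To obtain Theorem 1 from this, one would still have to compute a spectral sequence and compare its terms with Moore's groups, and the two cohomology theories do not agree for all coefficients [AM]. For discrete groups, Girón Pacheco, Izumi and Pennig [GIP] express lifting obstructions through exact sequences of pointed sets attached to non-abelian crossed modules.

### What is new

We deduce Theorem 1 from the following statement, which appears to be new. It needs no countability hypothesis.

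**Theorem 2.** *There are Polish $G$-modules $I$ and $N$, with $H^k(G,I)=0$ for $k\ge1$, an exact sequence of $G$-modules*
$$0\to Z\to I\xrightarrow{\ \operatorname{Ad}\ }N\xrightarrow{\ \zeta\ }P\to0\tag{1}$$
*in which $Z\to I$ and $\operatorname{Ad}$ are continuous, and an exact sequence of abelian groups*
$$0\to H^1(G,N)\xrightarrow{\ j\ }\operatorname{Br}_G(T)\xrightarrow{\ F\ }H^3(T;\mathbb Z)^G\xrightarrow{\ \theta\ }H^2(G,N).\tag{2}$$

The proof in [CKRW] obtains inverses by gluing local bimodules and identifying the result with a Hilbert–Schmidt module. It then constructs the four differentials separately, shows that each is well defined and additive, and proves each exactness assertion by its own argument. It uses twisted actions, the Packer–Raeburn stabilisation theorem, a realisation theorem for 2-cocycles, and a theorem of Raeburn and Rosenberg on the topology of $\operatorname{Inn}A$.

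Here one construction (§3) and one lemma (§4) replace all of this. Inverses exist for formal reasons. The differentials come from $\theta$ and the long exact sequence of (1), so their additivity and exactness properties need no separate proofs.

The proof of Theorem 1 ends in §5. In §6 we check that our differentials are exactly those of [CKRW]. No result of that paper is used.

### Borrowed ideas

The contractible group $EM$ in §3 is a measurable version of the Hartman–Mycielski construction [HM], which Segal used for dimension shifting [Se]. That multiplication operators give an abelian $K(\mathbb Z,2)$ inside the projective unitary group is, I believe, folklore. The class $\theta$ is modelled on the Hattori–Yoshida obstruction for torus bundles [HY]. Moore's acyclic module [Mo] does the job that the regular representation does in the stabilisation trick [PaR]. The passage from bimodules to unitary cocycles in §4 is due to Combes [Co].

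## 2. Standard facts

None of the facts (S1)–(S5) concerns group actions on $C^*$-algebras.

**(S1) Polish groups** [Ke, 9.9, 9.10, 12.17, 15.2]. Borel homomorphisms between Polish groups are continuous. Hence so are Borel 1-cocycles, viewed as homomorphisms into a semidirect product. If $p:L\to L'$ is a continuous homomorphism of Polish groups, every Borel map into $L'$ with values in $p(L)$ has a Borel lift to $L$. If $p(L)$ has countable index, then it is open.

We use the Polish groups $\operatorname{Aut}A$ (point-norm topology), $UM(A)$ (strict topology), $C(T,L)$ (compact-open topology) and $L^0(\Omega,L)$ (classes of measurable maps, with convergence in measure on sets of finite measure).

**(S2) Moore cohomology** [Mo]. For a Polish $G$-module $M$, the groups $H^k(G,M)$ are computed from Borel cochains with the usual coboundary $\partial$. Short exact sequences of Polish modules give long exact sequences. The Polish module $L^0(G,M)$, with $(s\cdot u)(r)=s\cdot\big(u(s^{-1}r)\big)$, has zero cohomology in positive degrees. (The substitution $u(r)\mapsto r^{-1}\cdot u(r)$ turns this action into plain translation.)

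**(S3) Dixmier–Douady theory** [DD; RW, Chapters 5 and 6]. The class $\delta(A)\in H^2(T,\underline{\mathbb T})=H^3(T;\mathbb Z)$ is invariant under Morita equivalence over $T$, additive for $\otimes_{C_0(T)}$, and natural under homeomorphisms. Stable algebras with the same class are $C_0(T)$-isomorphic. The $C_0$-sections of a locally trivial bundle with fibre $\mathcal K$ and transition functions $\operatorname{Ad}u_{ij}$ form a stable algebra with class $[u_{ij}u_{jk}u_{ik}^*]$.

Here $\underline M$ is the sheaf of continuous $M$-valued functions. By (S3), $F$ is a monoid homomorphism into $H^3(T;\mathbb Z)^G$.

**(S4) Automorphisms** [PhR, Theorem 2.1]. Let $A$ be stable. Each $\varphi\in\operatorname{Aut}_TA$ is locally of the form $\operatorname{Ad}u_i$. The formula $\zeta(\varphi)=[u_iu_j^*]\in H^1(T,\underline{\mathbb T})=P$ defines a homomorphism with kernel $\operatorname{Inn}A=\operatorname{Ad}UM(A)$. The kernel of $\operatorname{Ad}$ is $Z$, by the Dauns–Hofmann theorem.

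**(S5) Bimodules** [BGR, Theorem 3.4]. If $A$ is separable and stable, every $A$–$A$ imprimitivity bimodule is isomorphic to $A$ with its left action twisted by an automorphism.

We also use an elementary remark. A jointly continuous family of isometric bundle maps, covering a continuous family of elements of $G$, acts strongly continuously on $C_0$-sections. It suffices to check this on compactly supported sections, where it follows from compactness.

## 3. The construction

### 3.1. An abelian structure group

For an abelian Polish group $M$, put $EM=L^0([0,1],M)$. It contains $M$ as the closed subgroup of constants.

Let $h_t(e)$ equal $e$ on $[0,t]$ and $1$ elsewhere. This is a contraction of $EM$, and it shows that the sheaf $\underline{EM}$ is soft. Indeed, suppose $f$ is defined on an open neighbourhood $V$ of a closed set. Choose a continuous $\chi:T\to[0,1]$ supported in $V$ and equal to $1$ near that set. Then $x\mapsto h_{\chi(x)}(f(x))$ extends by $1$ to all of $T$. Consequently $H^k(T,\underline{EM})=0$ for $k\geq1$.

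Put $B=E\mathbb T/\mathbb T$. The quotient map has local sections: near $1$, choose the representative with positive integral. The sheaf cohomology sequence therefore gives an isomorphism $H^1(T,\underline B)\cong H^3(T;\mathbb Z)$ and an exact sequence
$$C(T,E\mathbb T)\to C(T,B)\to P\to0.\tag{3}$$
Next take $M=B$. Let $C'(T,EB/B)$ be the group of continuous maps that locally have continuous lifts through $q:EB\to EB/B$. We get an exact sequence
$$0\to C(T,B)\to C(T,EB)\xrightarrow{\ q\ }C'(T,EB/B)\to H^3(T;\mathbb Z)\to0.\tag{4}$$
Both sequences are $G$-equivariant. We choose the signs of the connecting maps to agree with (S3) and (S4).

### 3.2. The modules $I$ and $N$

Let $\mathcal H=L^2(G\times[0,1])$ and $\mathcal K=\mathcal K(\mathcal H)$. Call a unitary on $\mathcal H$ *diagonal* if it is a multiplication operator. Let $\lambda$ be the left regular representation in the first variable, and let $\sigma_s=\operatorname{Ad}\lambda_s\circ\tau_s$, an action on $C_0(T,\mathcal K)$. The group $E\mathbb T$ acts on $\mathcal H$ by multiplication in the second variable and commutes with $\lambda$. Thus $B\subset PU(\mathcal H)=\operatorname{Aut}\mathcal K$.

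Define
$$I=L^0\big(G,\,C(T,E\mathbb T)\big)\ \supset\ C(T,E\mathbb T)\ \supset\ Z.$$
By (S2), $H^k(G,I)=0$ for $k\ge1$.

For $u\in I$ and $x\in T$, the function $r\mapsto u(r)(x)$ defines a diagonal unitary $u(x)$. The map $(u,x)\mapsto u(x)$ is strongly continuous, by dominated convergence along almost everywhere convergent subsequences. The unitaries $u(x)$, for $x$ in a countable dense set, determine $u$. So $I$ injects continuously into $UM(C_0(T,\mathcal K))$, and $s\cdot u=\sigma_s(u)$.

Define
$$N=\operatorname{Ad}(I)\cdot C(T,B)\ \subset\ C(T,PU(\mathcal H))=\operatorname{Aut}_TC_0(T,\mathcal K),$$
with the quotient topology from $I\times C(T,B)$. Since diagonal unitaries commute, $N$ is an abelian group. It is a Polish $G$-module with $s\cdot m=\sigma_sm\sigma_s^{-1}$.

The map $\zeta$ vanishes on $\operatorname{Ad}(I)$. On $C(T,B)$ it is the surjection in (3), whose kernel lies in $\operatorname{Ad}(I)$. Hence (1) is an exact sequence of $G$-modules.

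### 3.3. The obstruction $\theta$

Let $c\in H^3(T;\mathbb Z)^G$, and choose $f\in C'(T,EB/B)$ representing it. The continuous map $s\mapsto f/\tau_sf$ from $G$ to $C(T,EB/B)$ takes values in $q(C(T,EB))$, by (4). So (S1) gives a Borel map $g:G\to C(T,EB)$ with
$$q(g_s)=f/\tau_sf.$$
Then $n=\partial g$, that is, $n(s,t)=g_s\,\tau_s(g_t)\,g_{st}^{-1}$, is a Borel 2-cocycle with values in $C(T,B)\subset N$. Put
$$\theta(c)=[n]\in H^2(G,N).$$
Another choice of $g$ changes $n$ by a coboundary. Replacing $f$ by $f\,q(h)$ and $g_s$ by $g_s\,h/\tau_sh$ leaves $n$ unchanged. The product of choices for $c$ and $c'$ is a choice for $c+c'$. So $\theta$ is a well-defined homomorphism.

### 3.4. The model algebra

Keep $c,f,g,n$ as above. The space $\{(x,e)\in T\times EB:q(e)=f(x)\}$ is a principal $B$-bundle over $T$. Form the associated bundle with fibre $\mathcal K$. Its points are classes $[x,e,k]$, where $[x,eb,k]=[x,e,b(k)]$ for $b\in B$. Let $A$ be its algebra of $C_0$-sections. By (S3), $A$ is stable and $\delta(A)=c$.

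Diagonal unitaries and the $\lambda_s$ commute with $E\mathbb T$. Hence the following bundle maps are well defined for $u\in I$, $m\in N$ and $s\in G$:
$$\begin{aligned}
u&:[x,e,k]\mapsto[x,\ e,\ u(x)k],\\
m&:[x,e,k]\mapsto[x,\ e,\ m(x)(k)],\\
\beta_s&:[x,e,k]\mapsto[sx,\ g_s(sx)e,\ \lambda_sk\lambda_s^*].
\end{aligned}$$

The first two give continuous injective homomorphisms $I\to UM(A)$ and $N\to\operatorname{Aut}_TA$, compatible with $\operatorname{Ad}$. They are also compatible with $\zeta$, since local diagonal lifts of $m$ implement $m$ locally on $A$. The group $N$ fixes $I$ pointwise.

The third gives an automorphism of $A$ covering $s$. It depends continuously on the pair $(s,g_s)$, so $s\mapsto\beta_s$ is Borel. Composing the formulas gives
$$\beta_s(u)=s\cdot u,\qquad \beta_sm\beta_s^{-1}=s\cdot m,\qquad \beta_s\beta_t=n(s,t)\beta_{st}.\tag{5}$$
For $c=0$ we take $f=1$ and $g=1$, so that $A=C_0(T,\mathcal K)$, $\beta=\sigma$ and $n=1$.

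Call a Borel map $\gamma:G\to\operatorname{Aut}A$ a *lift* if each $\gamma_s$ covers $s$. Comparing (1) with (S4) gives the two properties on which the proof rests.

**(a)** *$\operatorname{Aut}_TA=\operatorname{Inn}A\cdot N$. Hence for every lift $\gamma$ there are Borel maps $v:G\to UM(A)$ and $m:G\to N$ with $\operatorname{Ad}v_s\circ\gamma_s=m_s\beta_s$.*

The first claim holds because $\zeta(N)=P$. For the second, apply (S1) to the homomorphism $UM(A)\rtimes N\to\operatorname{Aut}A$ and the Borel map $s\mapsto\gamma_s\beta_s^{-1}$.

**(b)** *If $w\in UM(A)$ and $\operatorname{Ad}w\in N$, then $w\in I$.*

Indeed, $\zeta(\operatorname{Ad}w)=0$, so $\operatorname{Ad}w\in\operatorname{Ad}(I)$ and $w\in ZI=I$. By (S1), a Borel family of such $w$ is also Borel as a map into $I$.

## 4. Proof of Theorem 2

An *$\alpha$-cocycle* is a continuous map $v:G\to UM(A)$ with $v_{st}=v_s\alpha_s(v_t)$. The action $\operatorname{Ad}v\circ\alpha$ is then called *exterior equivalent* to $\alpha$. It is equivalent to $\alpha$ through the bimodule $A$ with the action $y\mapsto v_s\alpha_s(y)$.

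For a Borel map $m:G\to N$, write $m\beta$ for the lift $s\mapsto m_s\beta_s$. By (5),
$$(m\beta)_s(m\beta)_t=(\partial m\cdot n)(s,t)\,(m\beta)_{st}.\tag{6}$$
So, by (S1), $m\beta$ is an action if and only if $\partial m\cdot n=1$. Call these actions *diagonal*. They exist if and only if $\theta(c)=0$.

**Lemma 3.**

1. *Every action on $A$ is exterior equivalent to a diagonal action.*
2. *Diagonal actions $m\beta$ and $m'\beta$ are equivalent if and only if $m/m'$ is a coboundary.*

*Proof.* 1. Given an action $\alpha$, use (a) to write $\gamma_s:=\operatorname{Ad}v_s\circ\alpha_s=m_s\beta_s$. Put $w(s,t)=v_s\alpha_s(v_t)v_{st}^*$. Then $\operatorname{Ad}w(s,t)=\gamma_s\gamma_t\gamma_{st}^{-1}$ lies in $N$ by (6), so $w$ takes values in $I$ by (b). It is a 2-cocycle, because $\gamma_r$ acts on $I$ as $r$ does and
$$\gamma_r(w(s,t))\,w(r,st)=v_r\alpha_r(v_s)\alpha_{rs}(v_t)v_{rst}^*=w(r,s)\,w(rs,t).$$
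Since $H^2(G,I)=0$, we have $w=\partial z$ for a Borel map $z:G\to I$. Then $s\mapsto z_s^{-1}v_s$ satisfies the $\alpha$-cocycle identity, and is continuous by (S1). It changes $\alpha$ into the diagonal action $(\operatorname{Ad}z^{-1}\cdot m)\beta$.

2. Put $\alpha=m\beta$ and $\alpha'=m'\beta$. Conjugating $\alpha$ by $\varphi\in N$ divides $m$ by $\partial\varphi$. This proves "if".

Conversely, let $X$ be a bimodule with an action $U$ that implements an equivalence, with $\alpha$ on the left and $\alpha'$ on the right. By (S5) we may take $X=A$, with left action $a\cdot y=\varphi(a)y$. Since the two actions of $C_0(T)$ agree, $\varphi\in\operatorname{Aut}_TA$. Changing $\varphi$ by an inner automorphism gives an isomorphic bimodule, so by (a) we may take $\varphi\in N$.

The bijection $U_s\circ(\alpha_s')^{-1}$ preserves the right inner product, so it is a unitary multiplier $v_s$. The group law for $U$ says that $v$ is an $\alpha'$-cocycle. Equivariance of the left inner product says that $\varphi\alpha_s\varphi^{-1}=\operatorname{Ad}v_s\circ\alpha_s'$, that is,
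$$m/m'=\partial\varphi\cdot\operatorname{Ad}v.$$
By (b), $v$ is a 1-cocycle with values in $I$. Since $H^1(G,I)=0$, it is a coboundary. Hence so is $m/m'$. ∎

*Proof of Theorem 2.* Sequence (1) was constructed in §3.2. Every system is equivalent to its tensor product with $(\mathcal K,\mathrm{id})$. By (S3), each class in $F^{-1}(c)$ is therefore represented by an action on the model algebra for $c$. Lemma 3 now shows that $\operatorname{im}F=\ker\theta$, and that
$$j:H^1(G,N)\to F^{-1}(0),\qquad j[m]=[C_0(T,\mathcal K),m\sigma],$$
is a well-defined bijection.

The bimodule $C_0(T,\mathcal H)$, with the action $\lambda_s\tau_s$, shows that $j$ preserves the unit. To see that $j[m]\,j[m']=j[mm']$, use the bimodule $C_0\big(T,\mathcal K(\mathcal H,\mathcal H\otimes\mathcal H)\big)$ with
$$(U_sy)(x)=(w\lambda_s\otimes w'\lambda_s)\;y(s^{-1}x)\;(ww'\lambda_s)^*.$$
Here $w$ and $w'$ are diagonal unitaries representing $m_s(x)$ and $m_s'(x)$. The scalar ambiguities in $w$ and $w'$ cancel. The cocycles $m$ and $m'$ are continuous, so locally in $(s,x)$ we can choose $w$ and $w'$ continuously, and $U$ is strongly continuous. The cocycle identities and the commutativity of diagonal unitaries give $U_sU_t=U_{st}$. On the inner products $y_1y_2^*$ and $y_1^*y_2$, the action $U$ induces $m\sigma\otimes m'\sigma$ and $mm'\sigma$ respectively. So $j$ is multiplicative, and $F^{-1}(0)$ is a group.

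Finally, let $a\in\operatorname{Br}_G(T)$. Since $\operatorname{im}F=\ker\theta$ is a group, there is a class $a'$ with $F(aa')=0$. Then $aa'$ is invertible, and hence so is $a$. ∎

## 5. Proof of Theorem 1

Suppose $P$ is countable. By (S1), $J=\operatorname{Ad}(I)$ is open in $N$. So (1) splits into two short exact sequences of Polish modules, with $P$ discrete:
$$0\to Z\to I\to J\to0,\qquad 0\to J\to N\to P\to0.$$
Since $I$ is acyclic, the first gives isomorphisms
$$H^k(G,J)\cong H^{k+1}(G,Z),\qquad[\operatorname{Ad}w]\leftrightarrow[\partial w]\qquad(k\ge1).\tag{7}$$
The long exact sequence of the second therefore reads
$$P^G\xrightarrow{d_2''}H^2(G,Z)\xrightarrow{i_1}H^1(G,N)\xrightarrow{\zeta_*}H^1(G,P)\xrightarrow{d_2'}H^3(G,Z)\xrightarrow{i_2}H^2(G,N)\xrightarrow{\zeta_*}H^2(G,P).$$
This defines $d_2'$ and $d_2''$. To match [CKRW], we take $d_2''$ to be minus the connecting map. Put
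$$\xi=j\,i_1,\qquad\eta=\zeta_*\,j^{-1},\qquad d_2=\zeta_*\,\theta,\qquad d_3=i_2^{-1}\,\theta|_{\ker d_2}.$$
The last formula makes sense because $i_2$ identifies $H^3(G,Z)/\operatorname{im}d_2'$ with $\ker\zeta_*$. Exactness of this sequence and of (2) gives
$$\operatorname{im}F=\ker\theta=\ker d_3,\qquad\operatorname{im}\eta=\ker d_2',\qquad\operatorname{im}\xi=\ker\eta,\qquad\ker\xi=\operatorname{im}d_2''.$$
The description of $\ker F$ was obtained in §4. It remains to check the stated formulas for $\eta$ and $\xi$.

By Lemma 3, an action $\alpha$ on $C_0(T,\mathcal K)$ is exterior equivalent to some $m\sigma$. Its class is then $j[m]$, and $\zeta(\alpha_s\tau_s^{-1})=\zeta(m_s)$. This is the formula for $\eta$.

Given $\omega$, write $\omega=\partial w$ with $w:G\to I$ Borel. Then $u_s=w_s\lambda_s$ satisfies $u_s\tau_s(u_t)=\omega(s,t)u_{st}$, and by (7)
$$\xi[\omega]=j[\operatorname{Ad}w]=[C_0(T,\mathcal K),\operatorname{Ad}u\circ\tau].$$
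If $u'$ is another Borel solution of the same equation, then $s\mapsto u_s'u_s^*$ is a cocycle for $\operatorname{Ad}u\circ\tau$. So $u'$ gives the same class. ∎

## 6. The differentials are the original ones

The differentials in [CKRW] are defined by explicit recipes. We check that, for any choices, these recipes give the maps of §5. By (S3) we may carry them out on the model algebra $A$.

**The map $d_2$.** The recipe takes a lift $\gamma$ and forms the class of $(s,t)\mapsto\zeta(\gamma_s\gamma_t\gamma_{st}^{-1})$. Inner automorphisms do not affect it, so by (a) we may take $\gamma=m\beta$. By (6), the class is $\zeta_*[\partial m\cdot n]=\zeta_*\theta(c)$.

**The maps $d_3$ and $d_2'$.** The recipe takes a lift $\gamma$ with $\gamma_s\gamma_t=\operatorname{Ad}u(s,t)\circ\gamma_{st}$, where $u$ is Borel. It defines $\mu:G^3\to Z$ by
$$\gamma_r(u(s,t))\,u(r,st)=\mu(r,s,t)\,u(r,s)\,u(rs,t).$$
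It then takes $d_3(c)$ to be $[\mu]$ modulo $\operatorname{im}d_2'$. When $A=C_0(T,\mathcal K)$ and $\rho_s=\zeta(\gamma_s\tau_s^{-1})$, it takes $d_2'[\rho]$ to be $[\mu]$.

As in [ML, IV.8], replace $\gamma_s$ by $\operatorname{Ad}v_s\circ\gamma_s$ and $u(s,t)$ by $v_s\gamma_s(v_t)u(s,t)v_{st}^*$. Both sides of the equation are multiplied on the left by $v_r\gamma_r(v_s)\gamma_r\gamma_s(v_t)$ and on the right by $v_{rst}^*$. So $\mu$ is unchanged, and by (a) we may take $\gamma=m\beta$.

Now $\operatorname{Ad}u=\partial m\cdot n$ by (6). Hence $u$ takes values in $I$ by (b), and $\mu=\partial u$. Under (7), $[\mu]$ corresponds to $[\partial m\cdot n]\in H^2(G,J)$. Thus $i_2[\mu]=\theta(c)$, which is our definition of $d_3$. If $c=0$, then $n=1$ and $\rho=\zeta\circ m$. So $[\partial m]$ is the image of $[\rho]$ under the connecting map, which is our definition of $d_2'$.

**The map $d_2''$.** The recipe takes $\varphi\in\operatorname{Aut}_TC_0(T,\mathcal K)$ and a Borel map $u$ with $\varphi\tau_s\varphi^{-1}=\operatorname{Ad}u_s\circ\tau_s$. It sends $\zeta(\varphi)$ to $[\omega]$, where $u_s\tau_s(u_t)=\omega(s,t)u_{st}$.

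Replacing $\varphi$ by $\operatorname{Ad}v\circ\varphi$ and $u_s$ by $vu_s\tau_s(v^*)$ leaves $\omega$ unchanged, so we may take $\varphi\in N$. Put $w_s=\varphi(\lambda_s)u_s\lambda_s^*$. Then $\operatorname{Ad}w_s\circ\sigma_s=\varphi\sigma_s\varphi^{-1}$. So $\operatorname{Ad}w=(\partial\varphi)^{-1}$, and $w$ takes values in $I$ by (b). Since $u_s\tau_s(\varphi(\lambda_t))=\varphi(\lambda_t)u_s$,
$$w_s\sigma_s(w_t)=\varphi(\lambda_{st})\,u_s\tau_s(u_t)\,\lambda_{st}^*=\omega(s,t)w_{st}.$$
By (7), $[\omega]$ is minus the image of $\zeta(\varphi)$ under the connecting map, which is our definition of $d_2''$.

## 7. Two complements

**Uncountable $P$.** For arbitrary $T$, give $J$ the Polish topology of $I/Z$. By (S1), the Borel $J$-valued cochains are exactly the Borel $N$-valued cochains killed by $\zeta$. Interpret $H^k(G,P)$ as the cohomology of the quotient complex, which consists of the cochains $\zeta\circ m$ with $m:G^k\to N$ Borel. The long exact sequence of §5 still holds, and so does Theorem 1. Countability is needed only to recognise these groups as Moore's.

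**The inverse.** It is also shown in [CKRW] that the inverse of $[A,\alpha]$ is the conjugate system $[\bar A,\bar\alpha]$. We did not need this. For completeness, here is their Hilbert–Schmidt argument in bundle form (compare [KMRW]).

After stabilising, $A$ is the section algebra of a locally trivial bundle with fibres $A_x\cong\mathcal K$. In local trivialisations, $\alpha$ is given by continuous $PU(\mathcal H)$-valued functions of $(s,x)$. The group $PU(\mathcal H)$ acts continuously and unitarily, by conjugation, on the Hilbert–Schmidt operators. So the Hilbert–Schmidt elements of the fibres $A_x$ form a Hilbert bundle with a continuous unitary action of $G$.

The formula $(a\otimes\bar b)h=ahb^*$ identifies $A_x\otimes\bar A_x$ equivariantly with the compact operators on the fibre at $x$. Hence the $C_0$-sections of this Hilbert bundle give an equivalence between $(A\otimes_{C_0(T)}\bar A,\alpha\otimes\bar\alpha)$ and $(C_0(T),\tau)$.
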